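# On composite solutions of a congruence for central binomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Tauraso proved that $\sum_{k=0}^{n-1}\binom{2k}k\equiv(\frac n3)\pmod{n^2}$ when $n$ is a prime. They asked whether a composite $n$ prime to $3$ can satisfy this congruence, and expected that none does. We construct eleven irreducible polynomials whose product has no fixed prime divisor and is a solution whenever all eleven take large prime values. Hence Schinzel's Hypothesis H implies that there are infinitely many composite solutions. Without any hypothesis, we show that the same congruence modulo $n$ has
$$x\exp\left(-\left(\frac1{\log 2}+o(1)\right)\log\log x\,\log\log\log x\right)$$
composite solutions $n\le x$ prime to $3$. We also show that the Rodriguez-Villegas–Mortenson congruence modulo $n^2$ has $x^{1-o(1)}$ squarefree composite solutions $n\le x$.

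*2020 Mathematics Subject Classification.* Primary 11B65; Secondary 11A07, 11N25, 11N32.

## 1. Introduction

For $n\in\mathbb N=\{0,1,2,\ldots\}$ put
$$B(n)=\binom{2n}n\quad\text{and}\quad S(n)=\sum_{k=0}^{n-1}B(k),$$
and let $(\frac\cdot3)$ be the Legendre symbol.

Z.-W. Sun and R. Tauraso [ST] showed that
$$S(n)\equiv\left(\frac n3\right)\pmod{n^2}\tag{1.1}$$
for every prime $n$. The first question in their Problem 1.1 is whether (1.1) has a composite solution not divisible by $3$. They found none up to $10^4$ and suggested that there is none. This parallels the conjectured converse of Wolstenholme's theorem (see [Mc]). In that setting K. A. Broughan, F. Luca and I. E. Shparlinski [BLS] proved that at most $x\exp(-(1/\sqrt2+o(1))\sqrt{\log x\log\log x})$ composite $n\le x$ satisfy $\binom{2n-1}{n-1}\equiv1\pmod n$.

Our main result shows that the suggested answer contradicts a standard conjecture on primes. Call a finite family of nonconstant polynomials in $\mathbb Z[t]$ *admissible* if they are irreducible, have positive leading coefficients, and no prime divides all values of their product. *Hypothesis H* [SS] asserts that the members of an admissible family are simultaneously prime at infinitely many positive integers.

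**Theorem 1.1.** *There is an admissible family $P_1,\ldots,P_{11}$ of polynomials of distinct degrees with the following property. If $t$ is a sufficiently large integer and $P_1(t),\ldots,P_{11}(t)$ are primes, then $n=P_1(t)\cdots P_{11}(t)$ satisfies $n\equiv1\pmod 3$ and $(1.1)$.*

**Corollary 1.1.** *Under Hypothesis H, infinitely many squarefree composite numbers $n\not\equiv0\pmod3$ satisfy $(1.1)$.*

*Proof.* Apply Hypothesis H to $P_1,\ldots,P_{11}$. $\square$

*Remark* 1.1. Theorem 1.1 is unconditional, but Corollary 1.1 is not, and we do not exhibit a numerical solution. The two least prime factors of our $n$ are $p$ and $q=p^{105}-2$, and $n\sim p^{5565}$. The number $n$ lies just below a power of each of its prime factors other than $q$, and just below $q^{52}(q+1)$. At $q$ we use Adamchuk's observation, proved in [ST, Remark 1.2], that $S(q+1)\equiv1\pmod{q^2}$ for odd primes $q\equiv2\pmod3$.

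The remaining results need no hypothesis. For large $x$ write
$$L=\log x\quad\text{and}\quad\kappa=\frac{\log\log\log x}{\log2}.$$

**Theorem 1.2.** *As $x\to\infty$, the number of composite $n\le x$ with $3\nmid n$ and*
$$S(n)\equiv\left(\frac n3\right)\pmod n\tag{1.2}$$
*is $xL^{-(1+o(1))\kappa}$. The same holds if only squarefree $n$ are counted.*

*Remark* 1.2. Thus (1.2) has far more composite solutions than Wolstenholme's congruence modulo $n$. They are still much rarer than primes, so almost all solutions of (1.1) or (1.2) prime to $3$ are primes.

E. Mortenson [Mo] proved the conjecture of Rodriguez-Villegas that
$$\sum_{k=0}^{n-1}\frac{B(k)^2}{16^k}\equiv(-1)^{(n-1)/2}\pmod{n^2}\tag{1.3}$$
for all primes $n>3$. Here the converse fails unconditionally.

**Theorem 1.3.** *At least $xL^{-(1+o(1))\kappa}$ odd squarefree composite numbers $n\le x$ satisfy $(1.3)$.*

The following questions remain open. The second one is the other half of [ST, Problem 1.1].

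**Problem 1.1.** *What is the least composite solution of $(1.1)$ prime to $3$? Does some composite $n$ prime to $3$ satisfy $\sum_{k=0}^{n-1}B(k)/(k+1)\equiv1-3(\frac{n-1}3)\pmod{n^2}$?*

Section 2 contains three lemmas. We prove Theorem 1.1 in Section 3, and Theorems 1.2 and 1.3 in Section 4.

## 2. Some lemmas

Let $p$ be a prime and $a\ge1$. The case $d=0$ of [ST, (1.12)] gives
$$\sum_{k=0}^{p^a-1}B(p^aj+k)\equiv\left(\frac{p^a}3\right)B(j)\pmod{p^2}\quad\text{for all }j\in\mathbb N.$$
Summing over $j<m$, we get
$$S(p^am)\equiv\left(\frac{p^a}3\right)S(m)\pmod{p^2}.\tag{2.1}$$
By Legendre's formula, the exponent of $p$ in $B(k)$ is the number of $j\ge1$ for which the fractional part $\{k/p^j\}$ is at least $1/2$. In particular, an odd prime $p$ divides $B(k)$ if and only if some digit of $k$ in base $p$ exceeds $p/2$.

**Lemma 2.1.** *Let $p$ be an odd prime and let $a,m,n$ be positive integers.*

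(i) *If $p^am-p^a/2<n\le p^am$, then $S(n)\equiv(\frac{p^a}3)S(m)\pmod p$.*

(ii) *If $a\ge2$ and $p^am-p^{a-1}/2<n\le p^am$, then this congruence holds modulo $p^2$.*

*Proof.* Let $n\le k<p^am$. In case (i) we have $\{k/p^a\}>1/2$, so $p\mid B(k)$. In case (ii) we also have $\{k/p^{a-1}\}>1/2$, so $p^2\mid B(k)$. Now apply (2.1). $\square$

**Lemma 2.2.** *Let $p$ be an odd prime, $c\in\mathbb Z$ and $1\le V<p/2$. Among any $V$ consecutive elements $w$ of $\mathbb N$, only $O(V^{2/3})$ are such that $p\nmid B(w)$ and one of $S(w)$, $S(w+1)$ is congruent to $c$ modulo $p$. The implied constant is absolute.*

*Proof.* We have $(w+1)B(w+1)=(4w+2)B(w)$. Hence at most one $w$ in the interval has $p\nmid B(w)$ and $p\mid B(w+1)$. So it suffices to count the $w$ with $p\nmid B(w)$ and $S(w)\equiv c\pmod p$. After cutting the interval in two, we may assume that $\lfloor w/p\rfloor$ is constant on it.

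If $w$ and $w+h$ are both counted, with $h\ge1$, then
$$\frac{S(w+h)-S(w)}{B(w)}=\sum_{i=0}^{h-1}\prod_{j=1}^i\frac{4(w+j)-2}{w+j}\equiv0\pmod p.$$
Multiplying the sum by $\prod_{j=1}^{h-1}(w+j)$ gives a polynomial in $w$ of degree less than $h$. Its value at $w=-1/2$ is $\prod_{j=1}^{h-1}(j-1/2)\not\equiv0\pmod p$. So fewer than $h$ of the gaps between successive counted integers have length $h$. Thus at most $V^{2/3}$ gaps have length at most $V^{1/3}$, and at most $V^{2/3}$ gaps are longer. $\square$

*Remark* 2.1. This way of counting gaps is known for factorials; see [GLS].

We say that a prime $p\mid n$ is *regular for $n$* if $n\le p^a<2n$ for some positive integer $a$. Define Sylvester's numbers by $u_0=1$ and $u_{j+1}=u_j(u_j+1)$. By induction,
$$1-\sum_{i=0}^{j-1}\frac1{u_i+1}=\frac1{u_j}\quad\text{and}\quad2^{2^{j-1}}\le u_j<2^{2^j}\qquad(j\ge1).\tag{2.2}$$

**Lemma 2.3.** *There are at least $xL^{-(1+o(1))\kappa}$ squarefree composite $n\le x$ all of whose prime factors are regular for $n$ and congruent to $1$ modulo $12$.*

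*Proof.* Put $v_j=u_j(u_{j-1}+1)$, so that
$$\frac1{u_j}-\frac1{(u_{j-1}+1)^2}=\frac1{v_j}.$$
We have $\log v_j\sim\frac32\log u_j$ and $\log u_{j+1}\sim\frac43\log v_j$. Hence, for large $x$, some $u_j$ or $v_j$ lies in $[L^{0.55},L^{0.9}]$. Call it $v$. By (2.2), $1-1/v$ is a sum of $\kappa+O(1)$ distinct unit fractions with denominators at most $v$.

Add the fraction $1/(v+h)$, where $h=\lfloor v^2/(3L)\rfloor$. Since $h\to\infty$ and $h=o(v)$, we obtain distinct positive integers $a_1,\ldots,a_k\le2L^{0.9}$ with $k=\kappa+O(1)$ and
$$\rho:=1-\sum_{i=1}^k\frac1{a_i}=\frac h{v(v+h)}\sim\frac1{3L}.$$

Choose primes $p_i\equiv1\pmod{12}$ with $L<a_i\log p_i\le L+1/4$. These $k$ ranges of primes are disjoint. The product $n=p_1\cdots p_k$ satisfies
$$L-\tfrac13+o(1)\le\log n\le L-\tfrac1{12}+o(1).$$
As $7/12<\log2$, it follows that $n<x<p_i^{a_i}<2n$ for every $i$.

The range for $p_i$ starts at $X=x^{1/a_i}$ and has length at least $X/(4a_i)\gg X/(\log X)^9$. Also $\log X\ge L^{0.1}/2$. The prime number theorem modulo $12$, with the classical error term, gives at least $X/(20L)$ choices for $p_i$. So there are at least $x^{1-\rho}(20L)^{-k}=xL^{-(1+o(1))\kappa}$ choices for $n$. $\square$

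## 3. Proof of Theorem 1.1

Throughout this section we set
$$D=5565=105\cdot53,\qquad(a_1,\ldots,a_9)=(24,20,14,12,10,8,7,6,5),\qquad\gamma_l=D/a_l.$$
Then
$$(8\gamma_1,\ldots,8\gamma_9)=(1855,\,2226,\,3180,\,3710,\,4452,\,5565,\,6360,\,7420,\,8904).$$
From this list we read off the following facts.

- $106+\gamma_1+\cdots+\gamma_9=D$.
- $\gamma_1>210$ and $\gamma_1\notin\mathbb Z$.
- For $2\le l\le9$, the number $\beta_l=\gamma_l-\gamma_{l-1}$ lies in $(0,\gamma_1)$ and is not an integer.

Put $D_0=106$, $D_l=D_{l-1}+\gamma_l$ and $\mu_l=\gamma_l/D_{l-1}$. Thus $D_9=D$.

Each of our last nine polynomials will slightly exceed a fractional power of the product of the preceding ones. The difficulty is to make its values integers, and for this we must control its constant term. The next lemma provides that control.

Given $\theta\in(0,1)^N$, let the variable $z_j$ have weight $\theta_j$, and put $\tau=1+z_1+\cdots+z_N$. In $\mathbb Q[[z_1,\ldots,z_N]]$ define
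$$M_0=\tau^{106},\qquad G_l=M_{l-1}^{\mu_l},\qquad M_l=M_{l-1}F_l,\tag{3.1}$$
where $F_l$ is the sum of the terms of $G_l$ of weight less than $\gamma_l$. Let $K_l(\theta)$ be the coefficient of $z_1\cdots z_N$ in $G_l$.

**Lemma 3.1.** *For each $l=1,\ldots,9$ there are an integer $N$ and a nonempty relatively open subset $\Theta_l$ of $\{\theta\in(0,1)^N:\sum_j\theta_j=\gamma_l\}$ on which $K_l$ does not vanish.*

*Proof.* We may compute modulo $z_1^2,\ldots,z_N^2$. Then $G_l$ depends only on which of the inequalities
$$\sum_{j\in J}\theta_j<\gamma_i\qquad(J\subseteq\{1,\ldots,N\},\ i<l)\tag{3.2}$$
are true. The coefficient of $z_1\cdots z_N$ in $\tau^\beta$ is $\beta(\beta-1)\cdots(\beta-N+1)$, which is nonzero if $\beta\notin\mathbb Z$. As $G_1=\tau^{\gamma_1}$, any $N>\gamma_1$ works for $l=1$.

Now let $l\ge2$ and suppose that $\Theta_{l-1}$ has been found. Fix an integer $r>\beta_l$. Take $\theta=(\theta',\theta'')$, where $\theta'\in\Theta_{l-1}$ and $\theta''\in(0,1)^r$ has sum $\beta_l$. Write $z=(z',z'')$ accordingly, and let $Z$ be the product of the variables in $z'$.

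If $J$ is not a union of blocks, then $\sum_{j\in J}\theta_j$ is a nonconstant affine function of $\theta$. The unions of blocks have the sums $0$, $\beta_l$, $\gamma_{l-1}$ and $\gamma_l$. So we can choose $\theta$ such that the two sides of (3.2) are equal only when $J$ is the first block and $i=l-1$.

For a small $\varepsilon>0$ put $\theta^\pm=\theta\pm(\varepsilon,0,\ldots,0,-\varepsilon)$. No equality occurs in (3.2) at either point, so $K_l$ is constant near each of them. The series $M_{l-2}$ and $G_{l-1}$ are the same for $\theta$, $\theta^+$ and $\theta^-$, and the coefficient of $Z$ in $G_{l-1}$ is $K_{l-1}(\theta')$. This term is kept in $F_{l-1}$ for $\theta^-$ and discarded for $\theta^+$, while all other terms are treated alike. Hence
$$F_{l-1}^-=F_{l-1}^++K_{l-1}(\theta')Z.$$
Since $Z^2=0$, we get
$$G_l^--G_l^+=\mu_lK_{l-1}(\theta')\,Z\,\frac{G_l^+}{F_{l-1}^+}.$$

Because of the factor $Z$, we may put $z'=0$ in the last fraction. Every remaining monomial has weight at most $\beta_l<\gamma_1$. So nothing is discarded in (3.1), we have $F_i=G_i=\tau^{\gamma_i}$ for all $i$, and the fraction equals $\tau^{\beta_l}$. Therefore
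$$K_l(\theta^-)-K_l(\theta^+)=\mu_lK_{l-1}(\theta')\,\beta_l(\beta_l-1)\cdots(\beta_l-r+1)\ne0.$$
Thus a neighbourhood of $\theta^+$ or of $\theta^-$ serves as $\Theta_l$. $\square$

We will use Hilbert's irreducibility theorem in the following form (see [La, Chapter 9]). If $X$ and $Y$ are tuples of variables, then any finitely many irreducible polynomials in $\mathbb Q(X)[Y]$ remain irreducible in $\mathbb Q[Y]$ when suitable nonzero integers are substituted for $X$.

*Proof of Theorem 1.1.* (i) We first construct polynomials depending on parameters.

Choose rational points $\theta^{(l)}\in\Theta_l$ and join them into one vector $(\theta_1,\ldots,\theta_N)$ with nine blocks. Let $z_j$ have weight $\theta_j$, and let $Z_l$ be the product of the variables in the $l$th block. Thus $Z_l$ has weight $\gamma_l$. We can arrange that
$$\text{every monomial in }z\text{ with weight in }\tfrac18\mathbb Z\cap[0,\gamma_9]\text{ is a monomial in }Z_1,\ldots,Z_9.\tag{3.3}$$
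Indeed, shrink the sets $\Theta_l$ so that all coordinates are bounded away from $0$. Then only finitely many monomials can have weight at most $\gamma_9$. If one of them is not a monomial in the $Z_l$, its weight is a nonconstant affine function on $\Theta_1\times\cdots\times\Theta_9$. So we need only avoid finitely many hyperplanes.

Let $E$ be a positive multiple of $8$ such that all $E\theta_j$ are integers, and put $W=(ED)!$. Define
$$T=s^E+\sum_{j=1}^Nz_js^{E(1-\theta_j)}+1,\qquad Q=T^{105}-2,\qquad m_0=TQ.$$
Let $b_1,\ldots,b_9$ be new variables. For $l=1,\ldots,9$ in turn, expand $g_l=m_{l-1}^{\mu_l}$ as a Laurent series in $1/s$ with leading term $s^{E\gamma_l}$. Let $c_l$ be its constant term, and set
$$f_l=b_l+(\text{the terms of }g_l\text{ of positive degree in }s),\qquad m_l=m_{l-1}f_l.$$
Then $f_l$ and $m_l$ are monic in $s$, of degrees $E\gamma_l$ and $ED_l$. The denominator of $\mu_l$ divides $ED_{l-1}$, so all coefficients lie in $\mathbb Z[1/W][z,b]$.

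We claim that
$$c_l=K_l(\theta^{(l)})Z_l+R_l\quad\text{with }R_l\in\mathbb Q[Z_1,\ldots,Z_{l-1},b_1,\ldots,b_{l-1}].\tag{3.4}$$
To see this, temporarily replace the constant $1$ in $T$ by $z_0$, and the constant $2$ in $Q$ by $2z_0^{105}$. Give $s$, $z_0$ and $b_i$ the weights $1/E$, $1$ and $\gamma_i$. Then $g_l$, $f_l$ and $c_l$ are homogeneous of weight $\gamma_l$. By (3.3), $c_l$ is a polynomial in $z_0,b_1,\ldots,b_{l-1}$ and the $Z_i$. By weight, the only possible monomial involving some $Z_i$ with $i\ge l$ is $Z_l$ itself.

To find its coefficient, set $z_0$, all $b_i$, and all $z_j$ outside the $l$th block equal to zero. A term of $g_i$ then has positive degree in $s$ exactly when its monomial in $z$ has weight less than $\gamma_i$. So our recursion becomes (3.1), and (3.4) follows.

(ii) Next we specialize the parameters.

If $\alpha\in\mathbb C$ and $\alpha\ne1$, then $T-\alpha$ is linear in $z_1$ with coprime coefficients, so it is irreducible over $\mathbb C$. In particular $T$ is irreducible. The factors $T-\alpha$ of $Q$, where $\alpha^{105}=2$, are conjugate over $\mathbb Q$, so $Q$ is irreducible over $\mathbb Q$. Each $f_l$ is irreducible because $f_l-b_l$ does not involve $b_l$.

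Write $b_1=-1+WX_1$ and $b_l=1+WX_l$ for $l>1$. By Hilbert's theorem we can fix integers
$$b_1\equiv-1,\qquad b_2\equiv\cdots\equiv b_9\equiv1\pmod W\tag{3.5}$$
for which $f_1,\ldots,f_9$ are irreducible in $\mathbb Q[s,z]$.

Put $\delta_l=b_l-c_l$. By (3.4) and Lemma 3.1, we can give $\delta_1,\ldots,\delta_9$ any real values by choosing $Z_1,\ldots,Z_9$ in turn. Hence the open set
$$U=\{z\in\mathbb R^N:\ 0<\delta_l<1/48\text{ for }l=1,\ldots,9\}$$
is nonempty. Take $z^*\in U\cap\mathbb Z[1/2]^N$ and a large multiple $A$ of $b_1\cdots b_9$, and write
$$z_j=z_j^*+\frac1{1+AX_j'}\qquad(j=1,\ldots,N).$$
For all nonzero integers $X_j'$ we have $z\in U$, and the denominators of the $z_j$ are prime to the odd number $b_1\cdots b_9$. Since $\mathbb Q(z)=\mathbb Q(X')$, Hilbert's theorem gives such a point $z$ for which $T,Q,f_1,\ldots,f_9$ are irreducible in $\mathbb Q[s]$. We fix this $z$.

Let $\Lambda$ be $W$ times the least common denominator of the coefficients of these eleven polynomials. Every prime factor of $\Lambda$ divides $W$ or the denominator of some $z_j$. Hence $\Lambda$ is prime to $b_1\cdots b_9$. Define
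$$(P_1(t),\ldots,P_{11}(t))=(T(\Lambda t),\,Q(\Lambda t),\,f_1(\Lambda t),\ldots,f_9(\Lambda t)).$$
These polynomials have distinct degrees, integer coefficients, and the constant terms $1,-1,b_1,\ldots,b_9$.

A prime dividing $\Lambda$ does not divide their product at $t=0$. Any other prime exceeds the degree $ED$ of the product and does not divide its leading coefficient $\Lambda^{ED}$, so it cannot divide all its values. Thus the family is admissible.

By (3.5), at $s=\Lambda t$ we have $Q\equiv f_1\equiv-1\pmod3$, and the other nine values are congruent to $1$ modulo $3$. So their product $n=m_9(s)$ satisfies $n\equiv1\pmod3$.

(iii) Finally we verify (1.1). Evaluate everything at $s=\Lambda t$. All asymptotic relations below refer to $t\to+\infty$, and in the congruences we assume that $t$ is large and the eleven values are primes.

By construction, $f_l=m_{l-1}^{\mu_l}+\delta_l+o(1)$. Hence
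$$r_l:=\frac{f_l}{m_{l-1}^{\mu_l}}=1+\frac{\delta_l+o(1)}{f_l}.$$
Put $Y_l=m_l^{D/D_l}$. Then $Y_9=n$, and
$$Y_l=Y_{l-1}r_l^{D/D_l},\qquad f_l^{a_l}=Y_{l-1}r_l^{a_l}.$$
Since $f_l=o(f_{l+1})$ for $l<9$, it follows that
$$n=Y_{l-1}\left(1+\frac{D\delta_l/D_l+o(1)}{f_l}\right)\qquad(l=1,\ldots,9).\tag{3.6}$$
Consequently
$$f_l^{a_l}-n=\left(\Big(a_l-\frac D{D_l}\Big)\delta_l+o(1)\right)f_l^{a_l-1}.$$
As $D_l>\gamma_l$, we have $0<a_l-D/D_l<24$. So the constant $(a_l-D/D_l)\delta_l$ lies in $(0,1/2)$. Lemma 2.1(ii) with $m=1$ now gives
$$S(n)\equiv\left(\frac{f_l}3\right)^{a_l}=1\pmod{f_l^2},$$
where for $l=1$ we use that $a_1=24$ is even.

It remains to treat $T$ and $Q$. Since $T^{105}=Q+2$, we have
$$Y_0=(TQ)^{105/2}=T^{5565}\left(1-\frac2{T^{105}}\right)^{105/2}=Q^{53}\left(1+\frac2Q\right)^{1/2}.$$
Also $f_1\sim T^{\gamma_1}$ with $\gamma_1>210$. Thus (3.6) with $l=1$ shows that
$$n>Y_0\quad\text{and}\quad n=Y_0\left(1+o(Q^{-2})\right).$$
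In particular $T^{5565}-n\sim105\,T^{5460}$. So $S(n)\equiv1\pmod{T^2}$ by Lemma 2.1(ii).

For $\xi>0$, the difference $\sqrt{1+2\xi}-(1+\xi-\xi^2/2)$ is positive and $O(\xi^3)$. Taking $\xi=1/Q$, we obtain
$$Q^{52}(Q+1)-\tfrac12Q^{51}<n<Q^{52}(Q+1).$$
Apply Lemma 2.1(ii) with $a=52$ and $m=Q+1$. By (2.1) and Babbage's congruence $B(Q)\equiv2\pmod{Q^2}$,
$$S(n)\equiv S(Q+1)=S(Q)+B(Q)\equiv-1+2=1\pmod{Q^2}.$$

The eleven primes are distinct, so $S(n)\equiv1=(\frac n3)\pmod{n^2}$. $\square$

## 4. Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* By Lemma 2.1(i) with $m=1$, every $n$ given by Lemma 2.3 satisfies (1.2). This proves the lower bound.

For the upper bound, fix $\varepsilon\in(0,1/2)$ and put $y=\exp(L^{1-\varepsilon})$. We show that at most $xL^{-(1-2\varepsilon+o(1))\kappa}$ composite $n\in(x/2,x]$ with $3\nmid n$ satisfy (1.2). The theorem then follows by summing over dyadic intervals above $\sqrt x$ and letting $\varepsilon\to0$. We discard the $O(\sqrt x)$ perfect powers and divide the other solutions into three classes.

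(i) *Some prime $p>y$ divides $n$ and is not regular for $n$.*

Write $n=pm$. Then $m\ge2$, and $S(m)\equiv\pm1\pmod p$ by (2.1). Let $j\ge0$ be least such that $w=\lfloor m/p^j\rfloor$ satisfies $p\nmid B(w)$. If $j=0$, then $w=m$. If $j>0$, then the digit of $m$ following those of $w$ exceeds $p/2$, so
$$p^j(w+1)-p^j/2<m<p^j(w+1).$$
In this case $S(w+1)\equiv\pm1\pmod p$ by Lemma 2.1(i), and $w\ge1$ because $p$ is not regular for $n$.

In both cases $w$ lies in the set
$$\mathcal W_p=\{w\ge1:\ p\nmid B(w),\text{ and }S(w')\equiv\pm1\ (\mathrm{mod}\ p)\text{ for some }w'\in\{w,w+1\}\text{ with }w'\ge2\}.$$

Let $V=\lfloor y^{1/3}\rfloor$. If $\mathcal W_p$ has an element less than $V$, then $p$ divides $\prod_{w=2}^V(S(w)^2-1)$. This is a positive integer with logarithm $O(V^2)$. So there are $O(V^2)$ such primes $p>y$, and they have $O(xy^{-1/3})$ multiples up to $x$.

For every other prime $p>y$, Lemma 2.2 gives $|\mathcal W_p\cap[1,X]|\ll XV^{-1/3}$ for all $X>0$. For given $p$ and $j$ we have $w\le x/p^{j+1}$, and each $w$ comes from at most $p^j$ values of $m$. This leaves $O(xV^{-1/3}/p)$ values of $n$. Summing over $j\le L$ and $p\le x$, we find that the first class has $O(xL^2y^{-1/9})$ members.

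For the remaining $n$, every prime factor greater than $y$ is regular. Let $k$ be the largest integer with $u_k\le L^{\varepsilon/2}$. By (2.2), $k=\kappa+O_\varepsilon(1)$.

(ii) *The number $n$ has at least $k$ prime factors greater than $y$, counted with multiplicity.*

Each of these primes satisfies $x/2<p^a<2x$ for some $a\le2L^\varepsilon$. By Mertens' theorem, the primes satisfying this for a given $a$ have reciprocal sum $O(a/L)$. So all of them together have reciprocal sum at most $CL^{2\varepsilon-1}$, with $C$ an absolute constant. Hence the second class has at most
$$x(CL^{2\varepsilon-1})^k=xL^{-(1-2\varepsilon+o(1))\kappa}$$
members.

(iii) *We have $n=cp_1\cdots p_r$, where $r<k$, all $p_i>y$, and $c$ has no prime factor greater than $y$.*

As $n$ is composite and not a perfect power, there are integers $a_i$ with $n<p_i^{a_i}<2n$. Put $\sigma=\sum_{i=1}^r1/a_i$. Then $\sigma<1$, since $p_1\cdots p_r\le n$. A theorem of D. R. Curtiss [C] states that a sum of $r$ unit fractions which is less than $1$ is at most $1-1/u_r$. Thus $1-\sigma\ge L^{-\varepsilon/2}$, and
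$$c\ge\frac n{(2n)^\sigma}\ge y^v\quad\text{with }v=\tfrac12L^{\varepsilon/2}.$$
By Rankin's trick, the number of $n\le x$ having such a divisor $c$ is at most
$$xe^{-v}\prod_{p\le y}\left(1-p^{-1+1/\log y}\right)^{-1}\ll xe^{-v}\log y.$$

The bounds in (i) and (iii) are $o(xL^{-\kappa})$, so the desired estimate follows from (ii). $\square$

*Proof of Theorem 1.3.* Take $n$ as in Lemma 2.3. Let $p\mid n$ be a prime, choose $a$ with $n\le p^a<2n$, and put $h=(p^a-1)/2$. Then $h$ is even and $h<n$. For $h<k<n$ we have $\{k/p^a\}>1/2$, and so $p^2\mid B(k)^2$.

For the other terms we follow Z.-H. Sun's treatment of the case $a=1$ in [Su]. If $0\le k\le h$, then
$$(-1)^k\binom hk\binom{h+k}k=\frac{B(k)^2}{16^k}\prod_{j=1}^k\left(1-\frac{p^{2a}}{(2j-1)^2}\right)\equiv\frac{B(k)^2}{16^k}\pmod{p^2}.$$
By the Chu–Vandermonde identity,
$$\sum_{k=0}^{n-1}\frac{B(k)^2}{16^k}\equiv\sum_{k=0}^h\binom h{h-k}\binom{-h-1}k=\binom{-1}h=1\pmod{p^2}.$$
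Since $n$ is squarefree and $n\equiv1\pmod4$, this gives (1.3). $\square$
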